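\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\TT}{{\mathbb T}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\one}{{\mathbf 1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}

\title[Asymptotics of orthogonal polynomials]{Asymptotics of orthogonal
polynomials via Gram determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mu$ be a Szeg\H{o} measure on the unit circle with a Blaschke sequence
of point masses added outside. We begin by computing how multiplication by
$z$ changes volumes in $L^2(\mu)$. From this we obtain a short proof of the
theorems of Peherstorfer--Volberg--Yuditskii and Nazarov--Volberg--Yuditskii
on the leading coefficients of orthonormal polynomials and Laurent
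polynomials.
\end{abstract}

\maketitle

\section{Introduction and the main results}
\label{Intr}

The quantity studied here is the leading coefficient $\tau_n>0$ of the $n$-th
orthonormal polynomial of a measure
\begin{equation}
\label{mu}
\mu=\sigma+\sum_k\mu_k\delta_{z_k},\qquad d\sigma=w\,dm+d\sigma_s .
\end{equation}
Here $m$ is normalized Lebesgue measure on the unit circle $\TT$, and
$\sigma$ is a finite positive measure on $\TT$ with singular part $\sigma_s$
and with $\log w\in L^1(m)$. The points $z_k$ are distinct, and
$$
|z_k|>1,\qquad \sum_k(|z_k|-1)<\infty,\qquad \mu_k>0,\qquad
\sum_k\mu_k<\infty .
$$
Let $\psi$ be the outer function in the unit disk $\DD$ with $|\psi|^{-2}=w$
on $\TT$, and let $B$ be the Blaschke product with zeros $1/\bar z_k$. We
normalize them by
$$
\psi(0)=\exp\Bigl(-\frac12\int_\TT\log w\,dm\Bigr),\qquad
B(0)=\prod_k|z_k|^{-1}.
$$
The goal is to prove that $\tau_n\to B(0)\psi(0)$, and that the same holds
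for the leading coefficients $\eta_n$ of the orthonormal Laurent polynomials.
The precise statements are Theorems \ref{main} and \ref{inside} below.

Infinitely many masses were treated by Peherstorfer and Yuditskii \cite{PY}
for measures on the real line. For the measure \eqref{mu} with $\sigma_s=0$
and $w$ bounded, the limit of $\eta_n$ is due to Peherstorfer, Volberg and
Yuditskii \cite{PVY}. Their result on $\tau_n$ requires in addition that $w$
be bounded away from zero and that
\begin{equation}
\label{log}
\sum_{|z_k|<1+1/n}\mu_k=O\bigl((\log n)^{-A}\bigr)\quad\text{for every }A .
\end{equation}
Nazarov, Volberg and Yuditskii \cite{NVY} found the limit of $\tau_n$ without
\eqref{log} or bounds on $w$, and they also allowed an arbitrary finite
measure in $\DD$. Theirs is the simplest earlier proof that we know.
Simanek \cite{S} allowed $\sigma_s\ne0$ when the exterior masses are finite
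in number.

In both \cite{PVY} and \cite{NVY} the estimate from above is a computation of
residues. The hard part is the estimate from below, where one multiplies a
Blaschke product by a suitable outer function, truncates the Taylor series,
and controls the result at all the masses at once. For this, \cite{PVY} uses
a theorem of Videnskii and Shirokov on smooth multiples of Blaschke products.
The paper \cite{NVY} sweeps the masses to the circle and applies the
two-weight theorem of Koosis for the Riesz projection.

We avoid this construction. The number $\tau_n^{-2}$ is the least squared
norm of a polynomial of degree $n$ whose \emph{highest} coefficient is $1$.
If the \emph{lowest} coefficient is fixed instead, the problem becomes
monotone in $n$, and in the limit the exterior masses have no effect on it.
The ratio of the two minima is a determinant, and we can compute its limit
directly.

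To define this determinant, write
$\Gamma(f_1,\dots,f_d)=\det(\langle f_i,f_j\rangle)_{i,j=1}^d$ for the Gram
determinant in $L^2(\mu)$. For a subspace $V\subset L^2(\mu)$ with basis
$f_1,\dots,f_d$ put
$$
\Delta(V):=\frac{\Gamma(zf_1,\dots,zf_d)}{\Gamma(f_1,\dots,f_d)} .
$$
A change of basis multiplies the numerator and the denominator by the same
number, so $\Delta(V)$ depends only on $V$. Let $\cP_n$ denote the
polynomials of degree at most $n$.

\begin{theorem}
\label{volume}
Every finite-dimensional subspace $V\subset L^2(\mu)$ satisfies
\begin{equation}
\label{upper}
\Delta(V)\le B(0)^{-2}.
\end{equation}
If $V_n$ are finite-dimensional subspaces with $V_n\supset\cP_{n-1}$, then
\begin{equation}
\label{limit}
\lim_{n\to\infty}\Delta(V_n)=B(0)^{-2}.
\end{equation}
\end{theorem}

Determinants of this kind are familiar in the theory of Krylov subspace
methods, where the problem with fixed lowest coefficient defines the GMRES
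residual. The argument closest in spirit to ours is Moret's estimate of that
residual by a product of singular values \cite{M}; see also
\cite[Section 4]{Bl}. We have not seen such an argument applied to the
measures \eqref{mu}.

\subsection{The formulas of Gram and Szeg\H{o}}
\label{classical}

Besides elementary properties of determinants we use two classical facts.
The first is Gram's formula, ``volume equals base times height'':
\begin{equation}
\label{gram}
\Gamma(f,f_1,\dots,f_d)
=\dist\bigl(f,\spn\{f_1,\dots,f_d\}\bigr)^2\,\Gamma(f_1,\dots,f_d).
\end{equation}
The second is Szeg\H{o}'s theorem for a measure \emph{on the circle}
\cite[Chapter 4]{H}:
\begin{equation}
\label{szego}
\inf\Bigl\{\int_\TT|q|^2\,d\sigma:\ q\text{ a polynomial},\ q(0)=1\Bigr\}
=\psi(0)^{-2}.
\end{equation}
In the case $\sigma_s=0$ considered in \cite{PVY,NVY}, this is immediate from
Beurling's theorem. Indeed, the integral equals $\|q/\psi\|_{H^2}^2$, and the
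polynomial multiples of the outer function $1/\psi$ are dense in $H^2$.

\section{Proof of Theorem \ref{volume}}
\label{proofvolume}

\begin{proof}
The functions $e_k:=\mu_k^{-1/2}\one_{\{z_k\}}$ are orthonormal in
$L^2(\mu)$. Let $H$ be the closure in $L^2(\mu)$ of the polynomials vanishing
at $0$. We first check that
\begin{equation}
\label{runge}
e_k\in H\quad\text{for every }k .
\end{equation}
Only finitely many $z_i$ satisfy $|z_i|\ge|z_k|$. Take a polynomial $L$ that
equals $1$ at $z_k$ and vanishes at the rest of these points. As
$j\to\infty$, the polynomials $(z/z_k)^jL(z)$ tend to $\one_{\{z_k\}}$
boundedly and pointwise on the support of $\mu$. This gives \eqref{runge}.

Now let $f_1,\dots,f_d$ be an orthonormal basis of $V$, let $\Pi$ be the
orthogonal projection onto $V$, and put $t_k:=|z_k|^2-1$. Since $|z|=1$ on
$\TT$,
\begin{equation}
\label{matrix}
\langle zf_i,zf_j\rangle
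=\delta_{ij}+\sum_k t_k\langle f_i,e_k\rangle\langle e_k,f_j\rangle ,
\end{equation}
and $\Delta(V)$ is the determinant of this $d\times d$ matrix. If we keep
only the terms with $k\le N$, the matrix becomes $I+XTX^*$. Here
$T=\operatorname{diag}(t_1,\dots,t_N)$ and $X=(\langle f_i,e_k\rangle)$, so
that $X^*X$ is the Gram matrix of $\Pi e_1,\dots,\Pi e_N$. Expand
$\det(I+XTX^*)=\det(I+TX^*X)$ as the sum of the principal minors of $TX^*X$,
and let $N\to\infty$. We get
\begin{equation}
\label{expansion}
\Delta(V)=\sum_S\Gamma(\Pi e_k:k\in S)\prod_{k\in S}t_k ,
\end{equation}
where $S$ runs over all finite sets of indices and the empty set
contributes $1$.

Since $\|\Pi e_k\|\le1$, formula \eqref{gram} shows that every Gram
determinant in \eqref{expansion} lies in $[0,1]$. Moreover,
$$
\sum_S\prod_{k\in S}t_k=\prod_k(1+t_k)=B(0)^{-2}<\infty .
$$
This proves \eqref{upper}. If $V_n\supset\cP_{n-1}$, then by \eqref{runge}
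the corresponding projections satisfy $\Pi_ne_k\to e_k$. Hence for each fixed
$S$ the Gram determinant tends to $1$, and \eqref{limit} follows by dominated
convergence.
\end{proof}

\noindent{\bf Remarks}. 1. Formula \eqref{expansion} is the usual Fredholm
expansion of $\det(I+\Pi K\Pi)$, where $K$ is multiplication by $|z|^2-1$.
The Blaschke condition says exactly that $K$ is of trace class.

\noindent 2. Both \eqref{runge} and \eqref{upper} remain true if a finite
positive measure $\nu$ in $\DD$ is added to $\mu$. The proof of \eqref{runge}
is unchanged. From the right side of \eqref{matrix} one has to subtract the
positive semidefinite matrix
$\bigl(\int(1-|z|^2)f_i\bar f_j\,d\nu\bigr)$. What remains is still a Gram
matrix, so the determinant can only decrease. This remark is needed only in
Section \ref{proofinside}.

\section{Orthogonal polynomials and the ratio $\Delta(V)$}
\label{orth}

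For $n\ge1$ and $l\ge0$ put
$$
V_{n,l}:=\spn\{z^{-l},\dots,z^{n-1}\}.
$$
The powers of $z$ are linearly independent in $L^2(\mu)$, because $w>0$
almost everywhere. So there is a unique Laurent polynomial
$$
\eta_{n,l}\,z^n+\dots+c\,z^{-l},\qquad \eta_{n,l}>0,
$$
that has norm $1$ and is orthogonal to $V_{n,l}$. Its leading coefficient
satisfies
\begin{equation}
\label{extremal}
\eta_{n,l}^{-1}=\dist(z^n,V_{n,l}).
\end{equation}
The choice $l=0$ gives $\tau_n=\eta_{n,0}$. Orthonormalizing in the CMV order
$1,z,z^{-1},z^2,\dots$ gives the coefficient $\eta_n:=\eta_{n,n-1}$ of
\cite{PVY}.

\begin{theorem}
\label{main}
For every measure \eqref{mu} we have $\eta_{n,l}\to B(0)\psi(0)$ as
$n\to\infty$, uniformly in $l\ge0$. In particular,
$$
\lim_{n\to\infty}\eta_n=\lim_{n\to\infty}\tau_n=B(0)\psi(0).
$$
\end{theorem}

This contains both main results of \cite{PVY}, Theorems 3.1 and 3.2 of the
arXiv version. (The second of them concerns $\tau_n$, although its displayed
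formula is misprinted with $\eta_n$.) We need neither \eqref{log} nor any
bound on $\psi$. The next statement contains the theorem of \cite{NVY}, which
is the case $\sigma_s=0$.

\begin{theorem}
\label{inside}
Let $\nu$ be a finite positive measure in $\DD$. Then the leading
coefficients $\tau_n(\mu+\nu)$ of the orthonormal polynomials of $\mu+\nu$
also tend to $B(0)\psi(0)$.
\end{theorem}

\section{The proof of Theorem \ref{main}}
\label{proofmain}

The extremal problem with fixed lowest coefficient is
$$
\lambda_{n,l}:=\dist(z^{-l},zV_{n,l})^2
=\min\Bigl\{\int|z^{-l}q|^2\,d\mu:\ q\in\cP_{n+l},\ q(0)=1\Bigr\}.
$$

\begin{lemma}
\label{twoways}
$\eta_{n,l}^{-2}=\lambda_{n,l}\,\Delta(V_{n,l})$.
\end{lemma}

\begin{proof}
Apply \eqref{gram} to $\Gamma(z^{-l},\dots,z^n)$ twice, splitting off first
$z^n$ and then $z^{-l}$. By \eqref{extremal},
$$
\eta_{n,l}^{-2}\,\Gamma(z^{-l},\dots,z^{n-1})
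=\Gamma(z^{-l},\dots,z^{n})
=\lambda_{n,l}\,\Gamma(z^{-l+1},\dots,z^{n}).
$$
Now divide by $\Gamma(z^{-l},\dots,z^{n-1})$.
\end{proof}

Since $V_{n,l}\supset\cP_{n-1}$, Theorem \ref{volume} gives
$\Delta(V_{n,l})\to B(0)^{-2}$ for any choice of $l=l(n)$, that is, uniformly
in $l$. It remains to show that $\lambda_{n,l}\to\psi(0)^{-2}$ uniformly in
$l$.

\subsection{Estimates of $\lambda_{n,l}$}
\label{lambda}

We have
\begin{equation}
\label{squeeze}
\psi(0)^{-2}\le\lambda_{n,l}\le\lambda_{n,0}.
\end{equation}
For the first inequality, discard the masses and use \eqref{szego}. The
second holds because $\cP_n\subset\cP_{n+l}$ and $|z^{-l}|\le1$ on the
support of $\mu$.

The numbers $\lambda_{n,0}=\dist(1,z\cP_{n-1})^2$ decrease to $\dist(1,H)^2$.
Let $q$ be a polynomial with $q(0)=1$, so that $1-q\in H$. The series
$h:=\sum_kq(z_k)\one_{\{z_k\}}$ converges in $L^2(\mu)$, and $h\in H$ by
\eqref{runge}. Thus $1-q+h\in H$, and
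\begin{equation}
\label{origin}
\lim_{n\to\infty}\lambda_{n,0}\le\|q-h\|^2=\int_{|z|\le1}|q|^2\,d\mu .
\end{equation}
By \eqref{szego}, the infimum of the right side over $q$ is $\psi(0)^{-2}$.
Together with \eqref{squeeze}, this proves Theorem \ref{main}. \qed

\section{Estimates of $\tau_n$ with a measure inside the disk}
\label{proofinside}

We now prove Theorem \ref{inside}. Put $\rho:=\mu+\nu$. The number
$\tau_n(\rho)^{-2}$ is the minimum of $\int|p|^2\,d\rho$ over monic $p$ of
degree $n$. Hence $\tau_n(\rho)\le\tau_n(\mu)$, and Theorem \ref{main} gives
$$
\limsup_{n\to\infty}\tau_n(\rho)\le B(0)\psi(0).
$$

For the estimate from below we suppress $\nu$ by a high power of $z$, a
standard device (compare \cite[Section 2]{S}). The measure
$d\rho_j:=|z|^{2j}\,d\rho$ has the same form as $\rho$, with the same
$\sigma$ and the same points $z_k$. Multiplying monic polynomials by $z^j$
shows that $\tau_{n+j}(\rho)^{-2}\le\tau_n(\rho_j)^{-2}$.

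Lemma \ref{twoways} with $l=0$ holds for $\rho_j$, since it uses only
\eqref{gram}. By Remark 2, so do \eqref{upper} and \eqref{runge}, and
therefore so does \eqref{origin}. Combining them, for every $j$ and every
polynomial $q$ with $q(0)=1$ we obtain
$$
\limsup_{n\to\infty}\tau_n(\rho)^{-2}
\le B(0)^{-2}\Bigl(\int_\TT|q|^2\,d\sigma
+\int_\DD|z|^{2j}|q|^2\,d\nu\Bigr).
$$
The last integral tends to $0$ as $j\to\infty$, by dominated convergence.
Taking then the infimum over $q$ and using \eqref{szego}, we get
$$
\liminf_{n\to\infty}\tau_n(\rho)\ge B(0)\psi(0).
$$
This proves Theorem \ref{inside}. \qed

\end{document}
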